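# Stability and Interlayer Coherence of Double-Layer Quantum Dots beyond the Hartree-Fock Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sufficient conditions for the stability of maximum density droplets in double-layer quantum dots, treating the Coulomb interaction exactly within the lowest Landau level. At zero layer separation $d$ we find a confining potential in which the coherent droplet is the exact ground state for every electron number $N$. For a dot confined by a neutralizing background we prove that the exact ground state has saturated interlayer coherence when $N\to\infty$ with $N(d/\ell)^4\ln^3N\to0$. This holds even with interior disorder of amplitude up to $0.242\,e^2/\epsilon\ell$. At fixed small $d$ we bound the correlation energy and the coherence length in the thermodynamic limit. For parabolic dots at total filling factor two we bound the exact stability threshold for all $N$ and $d$, and determine its large-$N$ form.

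## I. Introduction

Two closely spaced electron layers at total filling factor $\nu_T=1$ can become phase coherent without tunneling [1]. In a quantum dot the counterpart of a filled Landau level is the maximum density droplet (MDD) [2]. Hu, Dagotto and MacDonald [3] combined these ideas and described a coherent MDD in a double-layer dot. They estimated its region of stability by requiring occupied Hartree-Fock levels to lie below empty ones. They noted that this condition is only necessary, and that large coherent droplets require a nearly neutralizing background. They also studied collective modes, including those of the $\nu_T=2$ droplet.

Droplet stability has also been examined through trial states for reconstructed and textured edges [4], density functional theory [5], and diagonalization of small systems [6]. The exact criteria of Ref. [2] are again necessary conditions. Corrections to Hartree-Fock theory in bulk double layers have been computed approximately or numerically [7]. Recent rigorous work has established the gap of the Laughlin state for a short-range interaction [8] and has bounded quantum Hall energies from below [9]. We know of no proof that a Coulomb droplet of arbitrary size is stable against all many-body rearrangements at a realistic confinement strength, or that its coherence survives at $d>0$.

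In this article we give such proofs. It is known that flat-band ferromagnets without edges minimize a Hamiltonian written as a sum of squares [10], and that density modes which lower the angular momentum annihilate the MDD [11]. We combine these facts into an exact identity for a system with an edge. We then show that the integer spectrum of orbital occupations gives every local charge fluctuation a definite Coulomb cost. The passage from energy bounds to order follows the strategy of Lieb and Seiringer [12] and uses path estimates of a kind familiar for Heisenberg ferromagnets [13].

Section II defines the model. Section III treats the stability of the $\nu_T=1$ MDD for layer-independent interactions. Section IV proves our main result, on coherence at $d>0$. Section V deals with parabolic dots at $\nu_T=2$, and Section VI is a summary.

## II. The Model

As in Ref. [3], the electrons are spin polarized, lie in the lowest Landau level, and do not tunnel. The layer index $\sigma=\uparrow,\downarrow$ is a pseudospin, with total $\mathbf S$. We set $\ell=e^2/\epsilon\ell=1$ and write $\int_x=\int d^2x/2\pi$ and $y=|x|^2/2$.

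Let $|m\rangle$ be the angular momentum orbitals and $|x\rangle$ the Gaussian orbital centered at $x$, so that $\int_x|x\rangle\langle x|=1$ and $|\langle x|x'\rangle|^2=e^{-|x-x'|^2/2}$. We identify a potential $f(x)$ with the operator $\int_xf(x)|x\rangle\langle x|$. For a one-particle operator $h$, let $\rho(h)$ and $s(h)$ be the sum and the difference over layers of $\sum h_{mm'}c^\dagger_{m\sigma}c_{m'\sigma}$. For a normalized orbital $\varphi$ we write $n[\varphi]=\rho(|\varphi\rangle\langle\varphi|)$, and similarly $s[\varphi]$. The occupation of $|x\rangle$ is $n_x=\sum_\sigma n_{x\sigma}$. The Hamiltonian is

$$
H=\frac12\sum_{\sigma\sigma'}\int_x\int_{x'}V_{\sigma\sigma'}(x-x'):\!n_{x\sigma}n_{x'\sigma'}\!:+\int_xV_{\rm ext}(x)\,n_x, \tag{1}
$$

with $V_A=1/r$ within a layer and $V_E=(r^2+d^2)^{-1/2}$ between layers.

Let $P$ project onto $m<N$, and put $R=\sqrt{2N}$, $p(x)=\langle x|P|x\rangle$ and $\delta\rho(h)=\rho(h)-{\rm Tr}\,Ph$. The $\nu_T=1$ MDD multiplet consists of the states with one electron in each orbital $m<N$ and $S=N/2$. The Hartree-Fock state is the member with every electron in the symmetric combination of layers. We denote its averages by $\langle\cdot\rangle_0$ and its energy by $E_{HF}$. A background that neutralizes this state in each layer gives

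$$
V_{\rm ext}=-\tfrac12(V_A+V_E)*p+U, \tag{2}
$$

where convolution is taken with $\int_x$ and $U$ is an additional potential common to both layers.

The Fourier transform of $V_E$ is a superposition of Gaussians:

$$
\frac{2\pi e^{-qd}}q=2\pi\int_0^\infty d\mu_d(a)\,e^{-aq^2},\qquad d\mu_d=\frac{e^{-d^2/4a}}{\sqrt{\pi a}}\,da .
$$

The projected pair interaction is therefore

$$
V_E=\int d\mu_d\int_xh\otimes h,\qquad h=h_{a,x}=\int_{x'}\frac{e^{-|x'-x|^2/2a}}a\,|x'\rangle\langle x'|, \tag{3}
$$

and $V_A$ corresponds to $\mu_0$. The eigenvectors of $h$ are the angular momentum orbitals centered at $x$, the first being $|x\rangle$. Its eigenvalues are $(1-t)t^j$, $j\ge0$, with $t=a/(1+a)$.

## III. The Stability of the MDD State

Let $H_s$ be the $N$-electron Hamiltonian in which all pairs interact through $V_E$ and $V_{\rm ext}=-V_E*p$. It equals $H$ when $d=0$ and $U=0$. Since $\int_xh^2$ is a multiple of the identity, normal ordering contributes only a constant, and

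$$
H_s={\rm const}+\frac12\int d\mu_d\int_xD^2,\qquad D=\delta\rho(h). \tag{4}
$$

The operator $D$ does not annihilate the MDD, because it creates edge excitations. We write $D=\sum_kD_k$, where $D_k=D_{-k}^\dagger$ raises the angular momentum by $k$. The average of $D^2$ over the direction of $x$ is $\sum_kD_k^\dagger D_k$. Commuting the lowering operators to the right gives

$$
\overline{D^2}=Y+\rho(\Gamma),\qquad Y=D_0^2+2\sum_{k>0}D_{-k}^\dagger D_{-k}. \tag{5}
$$

Here $\Gamma$ is diagonal, with $\Gamma_m=\sum_{m'}{\rm sgn}(m'-m)\,|h_{mm'}|^2$. The operator $Y$ is nonnegative. It annihilates the MDD multiplet, since the Pauli principle forbids lowering the angular momentum of a fully polarized droplet.

The remaining one-body term can be found exactly. Inserting Eq. (3) and doing the three Gaussian integrals gives, for $0\le\xi<1$, $|\omega|=1$ and $\lambda\ge0$,

$$
\sum_{mm'}\xi^m\omega^{m'-m}\int_xe^{-\lambda y}|h_{mm'}|^2=\frac1{\Theta-\omega-\xi/\omega},
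$$

where $\Theta=2(1+a-a\xi)+\lambda[(1+a)^2-a^2\xi]$. The roots of $\omega^2-\Theta\omega+\xi$ satisfy $\omega_-<1<\omega_+$. For $k>0$ the coefficients of $\omega^k$ and $\omega^{-k}$ are $\omega_+^{-k}$ and $\omega_-^k$, each divided by $\omega_+-\omega_-$. Summing their differences,

$$
\sum_m\xi^m\int_xe^{-\lambda y}\,\Gamma_m=\frac{1-\xi}{(\Theta-1-\xi)\sqrt{\Theta^2-4\xi}}. \tag{6}
$$

At $\lambda=0$ this equals $[2(1+2a)]^{-1}\{(1-\xi)[(1+a)^2-a^2\xi]\}^{-1/2}$. The eigenvalues of a radial potential $f(y)$ have generating function $\int_0^\infty f(y)e^{-(1-\xi)y}dy$. Inverting this Laplace transform shows that $\frac12\int d\mu_d\int_x\Gamma$ is the potential

$$
g(y)=\int d\mu_d(a)\,\frac{e^{-z}I_0(z)}{4a(1+2a)},\qquad z=\frac{(1+2a)\,y}{2a^2}. \tag{7}
$$

We arrive at the identity

$$
H_s-\delta\rho(g)-\langle H_s\rangle_0=\frac12\int d\mu_d\int_xY\ \ge0 . \tag{8}
$$

*At $d=0$ and $U=-g$, the ground states are therefore exactly the MDD multiplet, for every $N$.* The correction $g$ does not depend on $N$. At large distances it approaches $1/(2\pi|x|)$, the potential of a charge $e/2\pi$.

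To see that there are no other ground states, note that any ground state is annihilated by every $D_0$ and $D_{-1}$. At fixed $a$, $h_{mm}$ is $e^{-y/(1+a)}$ times a polynomial of degree $m$ in $y$. These functions are linearly independent, so the $D_0$ force one electron into each orbital $m<N$. The terms of $D_{-1}$ then produce distinct occupation patterns and must vanish separately. Each pair of orbitals $m-1,m$ is thus in a triplet, and $S=N/2$.

We next bound the cost of charge fluctuations. In the eigenbasis of $h$,

$$
\rho(h)-1=(1-t)\sum_{j\ge0}t^j(n_j-1).
$$

The $n_j-1$ commute and take the values $0,\pm1$. If $n_x\ne1$, the first term has magnitude $1-t$, while all the others together have magnitude at most $t$. Hence $(\rho(h)-1)^2\ge(1-2t)^2(n_x-1)^2$ for $a<1$. Integrating over $a$,

$$
\frac12\int_0^1d\mu_d\,(\rho(h)-1)^2\ge\kappa_d\,(n_x-1)^2,\qquad \kappa_d=\frac12\int_0^1d\mu_d\Big(\frac{1-a}{1+a}\Big)^2. \tag{9}
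$$

As $d\to0$, $\kappa_d$ increases to

$$
\kappa_0=\frac{4-\pi}{2\sqrt\pi}=0.242\ldots \tag{10}
$$

Because $(n_x-1)^2=|n_x-1|$, Eq. (9) also bounds the bulk charge gap. In an infinite system at $d=0$, the energy measured from the ground state, at the particle-hole symmetric chemical potential, is $\frac12\int d\mu_0\int_x(\rho(h)-1)^2$. Any state of net charge $Q$ therefore costs at least $\kappa_0|Q|$, and the gap is at least $0.484$. A widely separated pair of large skyrmions costs $\frac12\sqrt{\pi/2}=0.627$ [14], so our bound is within 23% of the best possible.

## IV. Spontaneous Coherence at Finite Layer Separation

For $d>0$ the MDD is no longer an eigenstate. We use the confinement (2) with any potential $U$ such that

$$
|U|\le U_0<\kappa_0,\qquad U=0\ \text{ for }y>y_0N,
$$

where $U_0$ and $y_0<1$ are fixed. No symmetry or smoothness of $U$ is assumed. Let $\psi$ be any sequence of normalized $N$-electron states with $\langle H\rangle\le E_{HF}+o(1)$, for example the exact ground states. We prove two statements.

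*(a) If $N\to\infty$ with $Nd^4\ln^3N\to0$, then*

$$
\langle H\rangle-E_{HF}\to0,\qquad \frac{\langle\mathbf S^2\rangle}{(N/2)^2}\to1 . \tag{11}
$$

*In particular, the lowest state with equal layer populations has $\langle S^+S^-\rangle=(1+o(1))N^2/4$, the largest value possible.*

The first limit concerns the total energy. The regime allows $Nd^2\to\infty$, where the anisotropy energy of a single electron far exceeds the spin-wave level spacing.

For the second statement, let $\alpha$ be the Gaussian orbital at the origin and $\beta$ the normalized component of $|r\rangle$ orthogonal to $\alpha$. A subscript $x$ on an orbital denotes magnetic translation by $x$. With $\sigma^1,\sigma^2$ the in-plane Pauli operators of an orbital, define

$$
G(r)=\frac1N\int_{|x|<R}\big\langle\sigma^1[\alpha_x]\sigma^1[\beta_x]+\sigma^2[\alpha_x]\sigma^2[\beta_x]\big\rangle .
$$

All spatial integrals use the measure $d^2x/2\pi$. In the Hartree-Fock state $G\to1$ as $N\to\infty$.

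*(b) There are constants $C$ and $d_0>0$ such that, for fixed $0<d<d_0$ and $N\to\infty$,*

$$
\frac{E_{HF}-\langle H\rangle}N\le Cd^4\ln^2d+o(1),\qquad G(r)\ge1-C\,(|r|+|\ln d|)\,d^2|\ln d|-o(1). \tag{12}
$$

In the derivation $d\le1$, the letters $c,C$ denote positive constants independent of $N$, $d$ and $\psi$, and $o(1)$ terms are uniform in $d$. With $v=V_A-V_E$,

$$
H=H_s+\rho(U)-\tfrac12\rho(v*p)+H_z,\qquad H_z=\frac12\sum_\sigma\int_x\int_rv(r):\!n_{x\sigma}n_{x+r,\sigma}\!:. \tag{13}
$$

We measure charge fluctuations by $\eta[\varphi]=\|(n[\varphi]-1)\psi\|$ and $\eta(x)=\|(n_x-1)\psi\|$, and set $\Xi=\int_{|x|<R}\eta(x)$.

### A. The edge

We wish to use Eq. (9) in the interior and Eq. (5) near the edge. Fix $y_1\in[y_0,1)$, set $J=\sqrt{N\ln N}$, and let

$$
\chi(y)=\chi_1(y/N)\,\chi_2\big((N-y)/J\big),\qquad K=\int_x\chi\,\eta^2 .
$$

Both factors are smooth with values in $[0,1]$. The function $\chi_1(u)$ equals $1$ for $u\le y_1$, is positive for $u<1$, and equals $1-u$ near $u=1$. The function $\chi_2$ vanishes below $1$ and equals $1$ above $2$. Then

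$$
|\chi^{(j)}(y)|\le CN^{-1}(J+|N-y|)^{1-j},\qquad 0\le j\le3. \tag{14}
$$

Let $W=\frac12\int d\mu_d\int_x\langle D_0\rangle^2$. This is the electrostatic energy, for the interaction $V_E$, of the angular average of $\langle n_x\rangle-p(x)$. For a radial potential $f$ the Schwarz inequality gives

$$
\langle\delta\rho(f)\rangle^2\le CW\int d^2q\;q\,e^{qd}|\hat f(q)|^2 . \tag{15}
$$

We now show that, for any fixed $0<\theta\le\frac12$,

$$
\langle H_s\rangle-\langle H_s\rangle_0\ge(\kappa_d-\theta)K+\theta W-o(1). \tag{16}
$$

Choose $A\ge1$ so large that the part $g_>$ of Eq. (7) coming from $a>A$ is at most $\theta/2$. Put $\chi_a=\chi$ for $a\le A$ and $\chi_a=0$ otherwise. By Eq. (5), the left side of Eq. (16) equals

$$
\frac12\int d\mu_d\int_x\big\langle\chi_a\overline{D^2}+(1-\chi_a)Y\big\rangle-\frac12\int d\mu_d\int_x\chi_a{\rm Tr}\,P\Gamma+\langle\delta\rho(\tilde g)\rangle, \tag{17}
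$$

where $\tilde g=\frac12\int d\mu_d\int_x(1-\chi_a)\Gamma$.

As a function of $x$, $h_{mm}$ is a probability density, namely the density of orbital $m$ convolved with a Gaussian. For $0\le a\le A$ it satisfies

$$
\int_x(y-m)h_{mm}=1+a,\qquad\int_x|y-m|^jh_{mm}\le C_j(m+1)^{j/2}. \tag{18}
$$

Using $j=6$ and the support of $\chi$,

$$
\int_x\chi\,(1-{\rm Tr}\,Ph)=\sum_{m\ge N}\int_x\chi\,h_{mm}\le\frac CN\sum_{m\ge N}\frac{m^3}{(J+m-N)^5}=o(1). \tag{19}
$$

Since $0\le{\rm Tr}\,P\Gamma={\rm Tr}\,Ph(1-P)h\le1-{\rm Tr}\,Ph$, the second term of Eq. (17) is $o(1)$. The case $a=0$ of Eq. (19), together with $|n_x-1|=(n_x-1)^2$, also gives

$$
|\langle\delta\rho(f)\rangle|\le f_0K+o(1)\quad\text{whenever }|f|\le f_0\chi . \tag{20}
$$

The first term of Eq. (17) is at least $W$, because $\overline{D^2}$ and $Y$ both dominate $D_0^2$. It is also at least $\kappa_dK-o(1)$, by Eqs. (9) and (19) and the inequality $D^2\ge(\rho(h)-1)^2-2(1-{\rm Tr}\,Ph)$. As $\kappa_d<\frac14$, a weighted mean of these bounds is at least $2\theta W+(\kappa_d-\theta/2)K-o(1)$.

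It remains to treat $\tilde g$. Call two diagonal operators equivalent if the sum over $m$ of the absolute differences of their eigenvalues is $o(1)$. Their values of $\langle\delta\rho\rangle$ then differ by $o(1)$.

Consider $\Lambda_j(m)=\int_x(y-m)^j\Gamma_m$ for $a\le A$. The $j$th derivative of Eq. (6) at $\lambda=0$ is $(1-\xi)^{-j-1/2}[(1+a)^2-a^2\xi]^{-1/2}$ times a polynomial in $\xi$. Expanding about $\xi=1$ (Darboux's method [15]) shows that $\Lambda_j$ has an asymptotic series in $m^{j-1/2},m^{j-3/2},\dots$, uniformly in $a\le A$. Since $|\Gamma_m|\le h_{mm}$, Eq. (18) excludes powers above $m^{j/2}$. Thus

$$
\Lambda_0=c_0m^{-1/2}+O(m^{-3/2}),\qquad\Lambda_1=c_1m^{1/2}+O(m^{-1/2}),\qquad\Lambda_2=O(m^{1/2}),
$$

with $c_0(a)$ and $c_1(a)$ bounded.

Now expand $1-\chi$ to second order about $y=m$ in $\int_x(1-\chi)\Gamma_m$. Between $m$ and $y$ the bound (14) on $\chi'''$ grows by at most a factor $(1+|y-m|/J)^2$. By Eq. (18), the Taylor remainders sum to at most $C\sqrt N/J$ over $m\le2N$, and are $O(m^{-2})$ for $m>2N$. The term containing $\Lambda_2$ and the errors in $\Lambda_0,\Lambda_1$ sum to $O(N^{-1/2}\ln N)$. The part of $\tilde g$ with $a\le A$ is therefore equivalent to the sequence $w_1(m)$, where

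$$
w_1(y)=\frac12\int_0^Ad\mu_d\,\big[c_0(1-\chi)y^{-1/2}-c_1\chi'y^{1/2}\big].
$$

Both $w_1$ and $w_2=(1-\chi)g_>$ obey

$$
|w_i^{(j)}(y)|\le C(N+y)^{-1/2}(J+|N-y|)^{-j},\qquad j=0,1,2 .
$$

For $w_2$ this follows from $|\partial_z^j(e^{-z}I_0(z))|\le Cz^{-j-1/2}$. For such functions a first-order Taylor expansion with Eq. (18) shows that $w_i(m)$ and $\int_xw_ih_{mm}$ are equivalent. The errors again sum to $O(\sqrt N/J)$ for $m\le2N$, and are $O(m^{-3/2})$ beyond. Applying this with $a=0$ and $a=1$, we find that $\tilde g$ is equivalent to the potential $\chi g_>+\tilde w$, where $\tilde w$ is $w=w_1+w_2$ convolved with a Gaussian of unit variance.

The Gaussian absorbs the factor $e^{qd}$ in Eq. (15). Since $|\nabla w|\le C/(J+|N-y|)$, the Hardy-Littlewood-Sobolev inequality gives

$$
\int d^2q\,q\,|\hat w|^2\le C\|\nabla w\|_{4/3}^2\le CJ^{-1/2}.
$$

Hence $|\langle\delta\rho(\tilde w)\rangle|\le\theta W+o(1)$. Equation (20) bounds the contribution of $\chi g_>$ by $\theta K/2+o(1)$. This proves Eq. (16). The choice of $y_1$ affects only its $o(1)$ term.

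The background term in Eq. (13) is also controlled by $W$. Write $\hat p(q)=e^{-q^2/4}{\rm Tr}\,PT_q$, with $T_q$ a magnetic translation. The commutator of $P$ with a guiding-center coordinate has trace norm $R$, so $\|T_kPT_k^\dagger-P\|_2^2\le\|T_kPT_k^\dagger-P\|_1\le R|k|$. By Plancherel's theorem the left side is $\int_q|e^{ik\times q}-1|^2|{\rm Tr}\,PT_q|^2$. Averaging over the directions of $k$ at $|k|=1/q_0$ gives

$$
\int_{|q|>q_0}|{\rm Tr}\,PT_q|^2\le C\min(R/q_0,\,N). \tag{21}
$$

We have $\hat v\le Cd$ and $qe^{qd-q^2/2}\le C\min(q,1)$. Integrating Eq. (21) over $0<q_0<1$ and using Eq. (15),

$$
|\langle\delta\rho(v*p)\rangle|\le Cd\sqrt{WR\ln R}\le\theta W+Cd^2R\ln R . \tag{22}
$$

### B. From charge fluctuations to pseudospin alignment

For trace-class $f$ let $\Delta(f)=\rho(f)-{\rm Tr}f$. This map is linear and preserves commutators. The reflection $\mathcal R=1-2|\varphi\rangle\langle\varphi|$ is implemented on Fock space by the unitary $1-2(n[\varphi]-1)^2$, which moves $\psi$ a distance $2\eta[\varphi]$.

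Suppose $|x-x'|=1$. The projectors onto $|x\rangle$ and $|x'\rangle$, their commutator, and one double commutator span all operators on the plane of these two orbitals. For any $f$ on that plane, therefore,

$$
\|\Delta(f)\psi\|\le C\|f\|\,(\eta(x)+\eta(x')).
$$

Choose $\varphi$ in the plane so that $\mathcal R$ takes $|x'\rangle$ to $|x\rangle$ up to a phase. For any normalized $\varphi'$, the vector $\mathcal R\varphi'-\varphi'$ lies in the plane. Conjugating by the reflection thus gives

$$
\|\Delta(|\varphi'\rangle\langle x'|)\psi\|\le\|\Delta(|\varphi'\rangle\langle x|)\psi\|+C(\eta(x)+\eta(x')).
$$

Two arbitrary points $x,x'$ can be joined by at most $|x-x'|+2$ unit steps, through points $x_i$ within distance $1$ of the segment between them. Iterating along the chain, endpoints included,

$$
\|\Delta(|x\rangle\langle x'|)\psi\|\le C\sum_i\eta(x_i). \tag{23}
$$

We say that $\varphi$ has range $l\ge1$ if $\int_x|\langle x|\varphi\rangle|(1+|x|/l)\le C$. For two such orbitals,

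$$
\int_{|x|<R}\|\Delta(|\varphi_x\rangle\langle\varphi'_x|)\psi\|\le Cl\,(\Xi+R). \tag{24}
$$

To see this, expand $\varphi$ and $\varphi'$ in Gaussian orbitals centered at $r$ and $r'$, and put $l'=|r|+|r'|+3$. For $|x|<R-l'$, Eq. (23) applied to translates of one chain contributes at most $Cl'\Xi$. The remaining region contributes at most $Cl'R$. Integrating over $r$ and $r'$ gives Eq. (24).

### C. The anisotropy energy

We need an orthonormal lattice of localized orbitals. Represent the Landau level by functions of one guiding-center coordinate $X$. Take $u(X)$ smooth, normalized and supported in an interval of length $3$, with $\sum_k|u(X-2\pi k/3)|^2$ constant. Its magnetic translates by a square lattice of spacing $3$ are orthonormal, and $u$ has range of order one. Let $u'$ be its horizontal neighbor, and define

$$
Z=\int_{|x|<R}\langle s[u_x]\,s[u'_x]\rangle .
$$

We first show that, for any $2\le L\le R$,

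$$
Z\ge-C\big[(\Xi+R)\ln L+N/L^2\big]. \tag{25}
$$

Fix a translate of the lattice and write $s_j=s[u_j]$. The reflection along $u_j-u_k$ defines a unitary $\tau_{jk}$ that exchanges two sites. These unitaries represent the permutation group. Put $e_{jk}=\|(1-\tau_{jk})\psi\|$.

Consider nested dyadic blocks of $2\times1$, $2\times2$, $4\times2,\dots$ sites. For a block $B$ with $n$ sites let

$$
S_B=\sum_js_j,\qquad Q_B=\sum_js_j^2,\qquad\Phi(B)=\frac{\langle S_B^2-Q_B\rangle}{n-1}\ge-2 .
$$

For $n\ge4$ let $B',B''$ be the two halves of $B$, and let $I=S_{B'}-S_{B''}$. Direct algebra gives

$$
\Phi(B')+\Phi(B'')-\Phi(B)=\frac{\langle F\rangle}{n-2},\qquad F=I^2-Q_B+\frac{S_B^2-Q_B}{n-1}.
$$

The operator $F$ has the form $\sum_{j\ne k}f_{jk}s_js_k$, with $f$ symmetric and with vanishing row sums. Consequently

$$
2(n-1)F=\sum_{j<k}(F-\tau_{jk}F\tau_{jk})=\sum_{j<k}(I^2-\tau_{jk}I^2\tau_{jk}).
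$$

Each summand anticommutes with $\tau_{jk}$ and is a function of the $s_i$ bounded in magnitude by $C(|I|+1)$. Its expectation is therefore at most $Ce_{jk}(\|I\psi\|+1)$ in magnitude. If $\langle F\rangle<0$, the definition of $F$ gives $\|I\psi\|^2\le2n$. In all cases, then,

$$
\langle F\rangle\ge-Cn^{-1/2}\sum_{j<k}e_{jk}.
$$

Write each $\tau_{jk}$ as a product of nearest-neighbor exchanges along a path that runs first horizontally and then vertically. Each bond is used at most $Cn^{3/2}$ times in total, so

$$
\Phi(B')+\Phi(B'')\ge\Phi(B)-C\sum_{\text{bonds in }B}e_{jk}.
$$

Start from the maximal blocks that lie in the disk $|x|<R$ and have at most $L$ sites per side. There are at most $C(N/L^2+R)$ of them, since only $O(R/2^k)$ blocks of side $2^k$ adjoin the boundary. Subdivide $O(\ln L)$ times down to two-site blocks, for which $\Phi=2\langle s_js_k\rangle$. Finally average over translations of the lattice, bounding the bond terms by Eq. (24). This yields Eq. (25).

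We now relate $Z$ to $H_z$. Fermi statistics gives

$$
H_z=\frac14\int_r\tilde v(r)\int_x\big(n[\alpha_x]n[\beta_x]+s[\alpha_x]s[\beta_x]\big),\qquad\tilde v=(1-e^{-r^2/2})\,v .
$$

The integrand is nonnegative, and $\tilde v\le Cd^2\min(|r|^{-1},|r|^{-3})$. In the Hartree-Fock state the bracket equals the determinant of $P$ restricted to the span of $\alpha_x,\beta_x$, which is at most $p(x)$. Hence $\langle H_z\rangle_0\le\frac N4\int_r\tilde v$.

The orbitals $\alpha$ and $\beta$ have range $1+|r|$. This holds uniformly as $r\to0$, since $|\langle x|\beta\rangle|\le C|x|e^{|x|/2-|x|^2/4}$ for $|r|\le1$.

Two reflections take $(\alpha,\beta)$ to $(u,u')$ up to phases. The first is along $\alpha+e^{i\phi}u$, with the phase chosen to make the overlap of the two terms nonnegative. The second is built in the same way from $u'$ and the image of $\beta$, and leaves $u$ fixed. Both vectors have norm at least $\sqrt2$, so after normalization they also have range $1+|r|$.

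By Eq. (24), replacing $s[\alpha_x]s[\beta_x]$ by $s[u_x]s[u'_x]$ changes the integral over the disk by at most $C(1+|r|)(\Xi+R)$. The same bound controls the error in $\langle n[\alpha_x]n[\beta_x]\rangle\ge1-\eta[\alpha_x]-\eta[\beta_x]$.

Drop the nonnegative contributions to $H_z$ from $|x|>R$ or $|r|>L$, and use

$$
\int_{|r|>L}\tilde v\le\frac{Cd^2}L,\qquad cd^2\le\int_{|r|<L}\tilde v\le Cd^2,\qquad\int_{|r|<L}|r|\,\tilde v\le Cd^2\ln L .
$$

Together with Eq. (25), and with $Z_+=\max(Z,0)$, this gives

$$
\langle H_z\rangle-\langle H_z\rangle_0\ge cd^2Z_+-Cd^2\big[(\Xi+R)\ln L+N/L\big]. \tag{26}
$$

### D. The order parameter

Fix $\theta=(\kappa_0-U_0)/2$, so that $\kappa_d-\theta-U_0\ge c>0$ for small $d$. Adding Eqs. (16), (20), (22) and (26),

$$
\langle H\rangle-E_{HF}\ge cK+cd^2Z_+-Cd^2\big[\Xi\ln L+N/L+R\ln R\big]-o(1). \tag{27}
$$

For statement (a), take $L=R$ and $y_1=y_0$. Since $\int_{y<N-2J}\chi^{-1}\le CN\ln N$, the Schwarz inequality gives $\Xi\le C\sqrt{KN\ln N}+2J$. With $\delta=Nd^4\ln^3N$, Eq. (27) becomes

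$$
\langle H\rangle-E_{HF}\ge\tfrac12cK-C(\delta+\sqrt\delta)-o(1).
$$

Therefore $\langle H\rangle-E_{HF}\to0$ and $K\to0$.

To obtain the pseudospin we count singlet pairs. With $b_{xx'}=c_{x\uparrow}c_{x'\downarrow}-c_{x\downarrow}c_{x'\uparrow}$,

$$
\frac N2\Big(\frac N2+1\Big)-\langle\mathbf S^2\rangle=\frac12\int_x\int_{x'}\|b_{xx'}\psi\|^2 . \tag{28}
$$

The identity $b_{xx'}=[c_{x\uparrow}c_{x\downarrow},\Delta(|x\rangle\langle x'|)]$ and the bound $\|c_{x\uparrow}c_{x\downarrow}\psi\|\le\eta(x)$ show that $\|b_{xx'}\psi\|$ also obeys Eq. (23).

Fix $\varepsilon>0$ and let $\Omega$ be the disk $y<(1-\varepsilon)N$. Within distance $1$ of $\Omega$ we have $\chi\ge c\varepsilon$ for large $N$. The integral of $\eta$ over that region is thus at most $C\sqrt{NK/\varepsilon}=o(R)$. Since $\|b_{xx'}\|\le2$, pairs of points in $\Omega$ contribute at most $CR^3\,o(R)=o(N^2)$ to Eq. (28).

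The mean number of electrons outside $\Omega$ is at most $\varepsilon N+o(R)$. Because $\frac12\int_{x'}b^\dagger_{xx'}b_{xx'}\le Nn_x$, the remaining pairs contribute at most $2\varepsilon N^2+o(N^2)$. Letting $\varepsilon\to0$ proves Eq. (11).

The $S_z=0$ member of the MDD multiplet has the same orbital wave function as the Hartree-Fock state and fewer same-layer pairs, so its energy is at most $E_{HF}$. Equation (11) therefore applies to the lowest state with $S_z=0$, where $S^+S^-=\mathbf S^2$. This completes (a).

For statement (b), take $L=d^{-2}$ and $y_1=1-d^2$. Then $\Xi\le\sqrt{NK}+d^2N$, and Eq. (27) gives

$$
\langle H\rangle-E_{HF}\ge\tfrac12cK+cd^2Z_+-CNd^4\ln^2d-o(N).
$$

This proves the energy bound in Eq. (12). It also gives $\Xi\le CNd^2|\ln d|+o(N)$ and $Z\le CNd^2\ln^2d+o(N)$.

On the sixteen states of the orbitals $\alpha_x,\beta_x$, the operator $\boldsymbol\sigma[\alpha_x]\cdot\boldsymbol\sigma[\beta_x]-1$ vanishes on the two-electron triplet. That triplet is the common kernel of $n[\varphi]-1$ for $\varphi=\alpha_x$, $\beta_x$ and $(\alpha_x-\beta_x)/\sqrt2$. The expectation of the operator is thus at least $-C\sum_\varphi\eta[\varphi]$. Subtracting $s[\alpha_x]s[\beta_x]$ and using Eq. (24),

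$$
G(r)\ge1-\frac ZN-C(1+|r|)\,\frac{\Xi+R}N,
$$

which completes (b).

## V. Edge Magnetoplasmons and the Stability of $\nu_T=2$ Dots

We now take the parabolic potential of Ref. [3], $V_{\rm ext}=\gamma y$, with $2N$ electrons and arbitrary $d$. The MDD fills $m<N$ in both layers. It is the only state of minimal angular momentum and hence an eigenstate, with energy $E_{\rm MDD}$. Let $M\ge0$ be the excess angular momentum, and let $\gamma_c$ be the smallest $\gamma$ for which the MDD is a ground state in the lowest Landau level.

The interaction is a sum of terms $:\!\rho(h)^2\!:$ and $:\!s(h)^2\!:$, weighted by the measures $\mu_\pm=(\mu_0\pm\mu_d)/2$. Both measures are positive. We apply Eq. (5) to $\rho(h)-2{\rm Tr}\,Ph$ and to $s(h)$. Each yields the same commutator $\rho(\Gamma)$ and a nonnegative operator $Y_\pm$ that annihilates the MDD. Thus

$$
H-E_{\rm MDD}=\frac12\sum_\pm\int d\mu_\pm\int_xY_\pm+\sum_m(\gamma m+V^H_m+g_m)\,\delta n_m . \tag{29}
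$$

Here $V^H_m=\langle m|(V_A+V_E)*p|m\rangle$ is the Hartree energy, $g_m$ is the eigenvalue of Eq. (7) at $d=0$, and $\delta n_m$ is the change in occupation from the MDD.

The last sum is nonnegative if every coefficient with $m<N$ is at most every coefficient with $m\ge N$. This is a *sufficient* level-ordering criterion. It holds for $\gamma\ge\gamma_+$, where

$$
\gamma_+=\sup_{m<N\le m'}\frac{V^H_m+g_m-V^H_{m'}-g_{m'}}{m'-m}.
$$

Applying it at $\gamma_+$ bounds every many-body excitation, for any $\gamma$:

$$
H-E_{\rm MDD}\ge(\gamma-\gamma_+)M . \tag{30}
$$

For the opposite bound we use the out-of-phase $M=1$ edge magnetoplasmon. Its energy was found in Ref. [3] to be $\gamma-2X^E_N$, where $X^{A,E}_m=\langle m-1,m|V_{A,E}|m,m-1\rangle$. That energy is exact, because no other state has the same $M$, $S_z$ and layer parity. For all $N$ and $d$, therefore,

$$
2X^E_N\le\gamma_c\le\gamma_+ . \tag{31}
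$$

The two bounds agree for large dots at fixed $d$. Put $f_m(q)=q(2m)^{-1/2}e^{-q^2/4}L^1_{m-1}(q^2/2)$. The Landau level form factors and the identity $L_{m-1}(z)-L_m(z)=zL^1_{m-1}(z)/m$ give

$$
X^E_m=\int_0^\infty dq\,e^{-qd-q^2/2}f_m^2,\qquad V^H_{m-1}-V^H_m=\sqrt{\frac Nm}\int_0^\infty dq\,(1+e^{-qd})\,e^{-q^2/2}f_mf_N .
$$

Hilb's formula [15] states that $f_m=J_1(q\sqrt{2m})+O(m^{-3/4})$ uniformly for $q\le1$. By Eq. (21), with $m$ in place of $N$, the region $q>1$ contributes $O(m^{-1/2})$ to $X_m^{A,E}$. Hence

$$
X^{A,E}_m=\frac{\ln m}{2\pi\sqrt{2m}}+O(m^{-1/2}).
$$

Fix $0<\varepsilon<1$. For $m\ge(1-\varepsilon)N$ the Schwarz inequality gives

$$
V^H_{m-1}-V^H_m\le(1-\varepsilon)^{-3/4}(1+o(1))\,2X^E_N .
$$

For smaller $m$, the Hartree part of the quotient defining $\gamma_+$ is at most $2R/(\varepsilon N)$, since $0\le V^H_m\le2R$. The part containing $g$ is always $O(N^{-1/2})$, since $0\le g_m\le C(m+1)^{-1/2}$. Letting $N\to\infty$ and then $\varepsilon\to0$,

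$$
\gamma_c=(1+o(1))\,\frac{\ln N}{\pi\sqrt{2N}}\ \frac{e^2}{\epsilon\ell}. \tag{32}
$$

To leading order, the exact threshold is the confinement at which the out-of-phase magnetoplasmon becomes soft. No correlated reconstruction can change this leading term.

## VI. Summary

We have supplemented the Hartree-Fock stability estimates of Ref. [3] with sufficient conditions for the full Coulomb problem in the lowest Landau level. At $d=0$ the coherent MDD is the exact ground state, for all $N$, of a neutralized dot with one explicit correction to its potential. Without that correction, and with interior disorder below $0.242\,e^2/\epsilon\ell$, coherence is asymptotically complete when $N(d/\ell)^4\ln^3N\to0$.

At fixed small $d$ the Hartree-Fock energy per electron is correct through third order in $d$. Coherence then extends at least over distances of order $\ell^3/[d^2\ln(\ell/d)]$. At $\nu_T=2$ the threshold for parabolic confinement is given by Eqs. (31) and (32).

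The $\nu_T=1$ results require a neutralizing background and small $d/\ell$, and we have not evaluated $d_0$. They do not establish order at infinite distance for fixed $d>0$, and they do not determine the Goldstone spectrum of the dot.
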